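\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tI}{\widetilde I}
\newcommand{\hx}{\widehat x}
\newcommand{\hy}{\widehat y}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\Large Non-colliding Brownian particles:\\[2mm]
a short proof of the bulk and edge limit theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
$N$ Brownian particles leave the origin together and are conditioned to stay
apart up to a finite time $T$. Katori, Nagao and Tanemura showed that, as $N$
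and $T$ grow, the multitime correlation functions near the final time converge
to quaternion determinants, both in the bulk and at the edge. We give a short
proof of their two theorems. An integration by parts at time $T$ yields a
Pfaffian formula, valid for even and odd $N$ alike, whose entries all come from
one finite sum solving the heat equation. Only the limit of this sum has to be
computed. Skew-orthogonal polynomials and Fredholm Pfaffians are not used.
\end{small}

\section{Introduction}

Let $X(t)$, $0\le t\le T$, be the positions of $N$ Brownian particles on the
line which start at the origin and are conditioned to have no collision during
$(0,T]$. The process was constructed by Katori and Tanemura \cite{KT02,KT03}
from the Karlin--McGregor determinant \cite{KM59} of the heat kernel
\[
p_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t}.
\]
At a fixed time its law is that of the spectrum of a Pandey--Mehta random
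matrix \cite{PM83}. It passes from the Gaussian unitary ensemble near $t=0$ to
the Gaussian orthogonal ensemble (GOE) at $t=T$.

Katori, Nagao and Tanemura \cite{KNT} found the limits of the multitime
correlation functions in the bulk and at the edge, building on Nagao and
Forrester \cite{NF99}, Nagao \cite{N01}, and Forrester, Nagao and Honner
\cite{FNH99}. They construct skew-orthogonal polynomials, write the joint
density as a quaternion determinant, and integrate the variables out one at a
time. The three entries of the kernel are then expanded in Hermite functions,
two of them in infinite series, and their limits are taken separately. The
argument is written for even $N$. Katori \cite{Kat05} rederived the formula for
finite even $N$ from de Bruijn's identity and the Fredholm Pfaffian of Rains
\cite{Rai00}, and Katori and Tanemura \cite{KT07} extended that method to
generalized meanders. The Pfaffian structure also falls under the Eynard--Mehta
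theorem of Borodin and Rains \cite{BR05}. These approaches leave a skew-symmetric
$N\times N$ matrix to be inverted, which is the role of the skew-orthogonal
polynomials. For odd $N$ the matrix is singular and has to be modified; see
\cite{N01} and Sinclair \cite{Sin09}.

The purpose of this paper is to prove the two limit theorems of \cite{KNT}
(Theorems 1 and 2) by a shorter route, with $N$ running through all integers.
There are two simplifications. First, the free ends at time $T$ are handled by
one integration by parts. It gives the Pfaffian structure and the kernel
together (Theorem 3). No matrix is inverted, and the parity of $N$ appears only
as a sign in a boundary condition. Second, the whole kernel is obtained from
one function $K(s,x;t,y)$, a sum of $N$ products which solves the heat equation
in $(s,x)$ and in $(t,y)$. The entries come from $K$ by reflecting times about
the final time, differentiating, and integrating over bounded intervals. By the
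regularity of the heat equation it is enough to find the limit of $K$, and no
oscillating infinite sum has to be controlled.

Several of the ideas have been used before. Ferrari \cite{Fer04} described
non-intersecting lines with free ends by a fermionic final state. Betea,
Bouttier, Nejjar and Vuleti\'c \cite{BBNV} derived the correlations of the
Pfaffian Schur process from reflection relations for such a state and Wick's
lemma. Theirs is the closest method to that of Section 3, and
\eqref{reflect} below is a continuum analogue of their relations. At the single
time $T$, it is classical that the GOE kernel comes from one scalar function
\cite{Meh04}, and that this function is a rank-one perturbation of the Hermite
kernel; see Adler, Forrester, Nagao and van Moerbeke \cite{AFNM}. The identity
\eqref{tele}, and its use at the edge, follow Tracy and Widom \cite{TW96,TW05}
and Aubrun \cite{Aub05}.

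The results that we quote are classical facts on Hermite polynomials, Airy
integrals and the heat equation, and they are stated where they are used. As in
\cite{KNT}, the theorems concern finitely many times, and tightness of paths is
not considered.

\section{Statement of Results}

Write $\Delta(\x)=\prod_{i<j}(x_j-x_i)$ and $\sigma(\x)=\sgn\Delta(\x)$, where
$\sgn 0=0$ and an empty product is $1$. We measure time from the final time.
Let $-T<s_1<\dots<s_{M+1}=0$. The process $X$ is defined by requiring that the
ordered vectors $X(T+s_1),\dots,X(T+s_{M+1})$ have the joint density
\begin{equation}\label{density}
C\,\Delta(\x^{(1)})\prod_{i=1}^N p_{T+s_1}(0,x^{(1)}_i)
\prod_{m=1}^M\det_{1\le i,j\le N}
\Big(p_{s_{m+1}-s_m}(x^{(m)}_i,x^{(m+1)}_j)\Big)\;\sigma(\x^{(M+1)}),
\end{equation}
where $C$ is the normalizing constant \cite[Section 2]{KNT}. This expression is
symmetric in the coordinates of each $\x^{(m)}\in\R^N$. Given $0\le N_m\le N$,
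integrate it over $x^{(m)}_i\in\R$ for $i>N_m$ and divide by
$\prod_m(N-N_m)!$. The result is the \emph{multitime correlation function}. We
denote it by $\rho^T_N(z_1,\dots,z_n)$, where $z_1,\dots,z_n$ is a list of the
remaining space-time points $(s_m,x^{(m)}_i)$, $i\le N_m$. We call these the
marked points.

For functions $S,D,I$ of two space-time points, with $D$ and $I$ antisymmetric,
put
\begin{equation}\label{pf}
\Pf[S,D,I](z_1,\dots,z_n)=\Pf
\begin{pmatrix}-I(z_i,z_j)&S(z_i,z_j)\\-S(z_j,z_i)&D(z_i,z_j)\end{pmatrix}
_{1\le i,j\le n}.
\end{equation}
By Dyson's identity \cite{Dys70}, this is the quaternion determinant
${\rm Tdet}$ of the self-dual matrix with entries
$\left(\begin{smallmatrix}S(z_i,z_j)&I(z_i,z_j)\\
D(z_i,z_j)&S(z_j,z_i)\end{smallmatrix}\right)$,
which is the notation of \cite{KNT}. It does not depend on the order of the
points. For any nowhere vanishing complex function $\gamma$, it is unchanged by
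\begin{equation}\label{gauge}
(S,D,I)(z,z')\ \longmapsto\
\Big(\frac{\gamma(z')}{\gamma(z)}S,\ \gamma(z)\gamma(z')D,\
\frac{I}{\gamma(z)\gamma(z')}\Big),
\end{equation}
since this multiplies the two rows and columns of $z_i$ by $\gamma(z_i)^{-1}$
and $\gamma(z_i)$.

We begin with the bulk. For $s,t\le0$ let
\begin{align*}
\widetilde{\mathbb S}(s,x;t,y)&=
\begin{cases}
\displaystyle\frac1\pi\int_0^1e^{-(t-s)\lambda^2/2}\cos\lambda(x-y)\,d\lambda,
& s\ge t,\\[3mm]
\displaystyle-\frac1\pi\int_1^\infty e^{-(t-s)\lambda^2/2}\cos\lambda(x-y)\,d\lambda,
& s<t,
\end{cases}\\
\mathbb D(s,x;t,y)&=-\frac1\pi\int_0^1e^{-(s+t)\lambda^2/2}\,
\lambda\sin\lambda(x-y)\,d\lambda,\\
\widetilde{\mathbb I}(s,x;t,y)&=-\frac1\pi\int_1^\infty e^{(s+t)\lambda^2/2}\,
\frac{\sin\lambda(x-y)}{\lambda}\,d\lambda .
\end{align*}

\begin{theorem}[\cite{KNT}]
Let $T=2N$. For any $n$ and any points $z_1,\dots,z_n\in(-\infty,0]\times\R$,
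\[
\lim_{N\to\infty}\rho^T_N(z_1,\dots,z_n)
=\Pf[\widetilde{\mathbb S},\mathbb D,\widetilde{\mathbb I}](z_1,\dots,z_n).
\]
\end{theorem}

\begin{remark}
At $s=t=0$ the last integral is improper, and the kernel is that of the GOE in
the bulk.
\end{remark}

We turn to the edge. With the Airy function $\Ai$, put for $s,t<0$
\begin{align*}
\mathcal S(s,x;t,y)&=\int_0^\infty e^{(t-s)\lambda/2}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda
+\frac12\Ai(y)\int_0^\infty e^{s\lambda/2}\Ai(x-\lambda)\,d\lambda,\\
\mathcal D(s,x;t,y)&=\frac14\int_0^\infty e^{s\lambda/2}\Ai(x+\lambda)
\frac{d}{d\lambda}\big\{e^{t\lambda/2}\Ai(y+\lambda)\big\}\,d\lambda
-\big((s,x)\leftrightarrow(t,y)\big),\\
\widetilde{\mathcal I}(s,x;t,y)&=\int_0^\infty e^{t\lambda/2}\Ai(y-\lambda)
\int_\lambda^\infty e^{s\lambda'/2}\Ai(x-\lambda')\,d\lambda'\,d\lambda
-\big((s,x)\leftrightarrow(t,y)\big),
\end{align*}
where the last bracket stands for the preceding term with the two points
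exchanged. If $s=0$ or $t=0$, these functions are defined as limits from
negative times. Finally, let $\widetilde{\mathcal S}=\mathcal S$ for $s\ge t$
and $\widetilde{\mathcal S}=\mathcal S-\mathcal P$ for $s<t$, where
\[
\mathcal P(s,x;t,y)=\int_{-\infty}^\infty e^{(t-s)\lambda/2}
\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda .
\]

\begin{theorem}[\cite{KNT}]
Let $T=2N^{1/3}$ and $\theta_N(s,x)=(s,\,2N^{2/3}-s^2/4+x)$. For any $n$ and
any points $z_1,\dots,z_n\in(-\infty,0]\times\R$,
\[
\lim_{N\to\infty}\rho^T_N(\theta_Nz_1,\dots,\theta_Nz_n)
=\Pf[\widetilde{\mathcal S},\mathcal D,\widetilde{\mathcal I}](z_1,\dots,z_n).
\]
\end{theorem}

\begin{remark}
The existence of the limits at time $0$ is part of the proof. They agree with
the displayed formulas read as improper integrals (Remark 4). In both theorems
the proof gives uniform convergence when the times are fixed and the positions
range over a bounded set.
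\end{remark}

\section{Pfaffian expressions of the correlations}

In this section $N\ge1$ and $T>0$ are arbitrary. A function is called
\emph{caloric} if it solves $\partial_sf=\frac12\partial_x^2f$. Define caloric
functions $\phi_k(s,x)$, $s>-T$, by
\begin{equation}\label{gen}
\sum_{k\ge0}\phi_k(s,x)\frac{w^k}{\sqrt{k!}}
=(4\pi T)^{1/4}e^{w^2/2}\,p_{T+s}(\sqrt{2T}\,w,x).
\end{equation}
Then $\phi_k(s,\cdot)$ is $p_{T+s}(0,\cdot)$ times a polynomial of degree $k$,
and it evolves in $s$ by convolution with the heat kernel. At $s=0$ we have
$\phi_k(0,x)=T^{-1/4}\varphi_k(x/\sqrt T)$, where
$\varphi_k(x)=(2^kk!\sqrt\pi)^{-1/2}e^{-x^2/2}H_k(x)$ are the orthonormal
Hermite functions. Differentiation of \eqref{gen} in $w$ gives
\begin{equation}\label{der}
\partial_x\phi_k=\kappa_k\phi_{k-1}-\kappa_{k+1}\phi_{k+1},
\qquad \kappa_k=\sqrt{k/2T}.
\end{equation}
We need one more caloric function,
\begin{equation}\label{u}
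u(s,x)=u_\infty-\kappa_N\int_x^\infty\phi_N(s,y)\,dy,
\qquad u_\infty=\kappa_N\int_0^\infty\phi_N(T,y)\,dy .
\end{equation}
Put $\chi_k=\phi_k$ for $k\le N-2$, and $\chi_{N-1}=\phi_{N-1}+u$. Let $V$ be
the span of $\phi_0,\dots,\phi_{N-1}$. At time $0$, for $k,l<N$,
\begin{equation}\label{dual}
\chi_k'\in V,\qquad \int\chi_k\phi_l\,dx=\delta_{kl},\qquad
\chi_k(-\infty)=(-1)^{N-1}\chi_k(+\infty).
\end{equation}
The first property follows from \eqref{der}. For the second, $u(T,0)=0$ says
that $u(0,\cdot)$ is orthogonal to $p_T(0,\cdot)$, and hence to $\phi_0$. By
integration by parts it is orthogonal to $\phi_0',\dots,\phi_{N-2}'$ as well,
and these $N$ functions span $V$. For the third,
$u(T,x)=\kappa_N\int_0^x\phi_N(T,y)\,dy$ has the parity of $N-1$, and
$u(s,\pm\infty)$ does not depend on $s$.

With $\Phi_k(t,y)=\int_{-\infty}^y\phi_k(t,y')\,dy'$, define
\begin{align}
K(s,x;t,y)&=\sum_{k=0}^{N-1}\chi_k(s,x)\phi_k(t,y),\label{K}\\
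G(s,x;t,y)&=\sum_{k=0}^{N-1}\chi_k(s,x)\{\Phi_k(t,y)-\Phi_k(s,x)\}.\nonumber
\end{align}
As a function of $(t,y)$, $G$ is caloric, satisfies $\partial_yG=K$, and
vanishes at $(s,x)$. These three properties are what we shall use. They imply
\begin{equation}\label{G}
G(s,x;t,y)=\int_x^yK(s,x;t,y')\,dy'+\frac12\int_s^t(\partial_yK)(s,x;r,x)\,dr .
\end{equation}
Let $F_r(x)=\int\sgn(y)\,p_r(x,y)\,dy$ for $r>0$, and $F_0=\sgn$. For
$-T<s,t\le0$ put
\begin{equation}\label{kernel}
\begin{aligned}
\tS(s,x;t,y)&=K(-s,x;t,y)-p_{t-s}(x,y)1(s<t),\\
D(s,x;t,y)&=-\tfrac12\,\partial_xK(s,x;t,y),\\
\tI(s,x;t,y)&=F_{-s-t}(x-y)+2G(-s,x;-t,y).
\end{aligned}
\end{equation}

\begin{theorem}
For every $N\ge1$, the functions $D$ and $\tI$ are antisymmetric and
\[
\rho^T_N(z_1,\dots,z_n)=\Pf[\tS,D,\tI](z_1,\dots,z_n).
\]
\end{theorem}

\begin{proof}
Number the marked points $z_i=(r_i,x_i)$ so that $r_1\ge\dots\ge r_n$, and let
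\[
g_i(s,x)=p_{s-r_i}(x_i,x)1(s>r_i).
\]
Let $E\supset V$ be the vector space with the symbols
$\phi_0,\dots,\phi_{N-1},g_1,\dots,g_n$ as a basis. Each $f\in E$ has values
$f(s,x)$ and a terminal measure $\bar f$, both linear in $f$. Here
$\bar\phi_k=\phi_k(0,x)dx$ and $\bar g_i=p_{-r_i}(x_i,x)dx$, which means
$\delta_{x_i}$ if $r_i=0$.

On the exterior algebra of $E$, let $\psi^*(f)$ be left multiplication by $f$,
and let $\psi(\ell)$ be contraction with a linear functional $\ell$. Then
$\{\psi(\ell),\psi^*(f)\}=\ell(f)$, and two operators of the same kind
anticommute. Write $\psi_i^*=\psi^*(g_i)$, and write $\psi_i$ for contraction
with $f\mapsto f(z_i)$. Finally put $\omega=\phi_0\wedge\dots\wedge\phi_{N-1}$
and
\[
B(f_1\wedge\dots\wedge f_k)=\int_{\R^k}\sigma(\y)\,\bar f_1(dy_1)\cdots\bar f_k(dy_k),
\qquad \langle\Psi\rangle=\frac{B(\Psi\omega)}{B(\omega)} .
\]

\smallskip\noindent
\emph{Step 1: integrating the density.} We claim that $B(\omega)\ne0$ and
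\begin{equation}\label{vev}
\rho^T_N(z_1,\dots,z_n)=\langle\psi^*_1\psi_1\cdots\psi^*_n\psi_n\rangle .
\end{equation}
For $\eta=f_1\wedge\dots\wedge f_k$ put $\eta(s;\y)=\det(f_i(s,y_j))$, and
extend this linearly. The factor $\Delta(\x^{(1)})\prod_ip_{T+s_1}(0,x_i^{(1)})$
in \eqref{density} is a constant times $\omega(s_1;\x^{(1)})$. We integrate in
increasing order of time. Suppose that the times before $s$ have been dealt
with and have left $\eta(s;\cdot)$, where $\eta$ has degree $N$ and contains no
$g_i$ with $r_i\ge s$. Let $z_a,\dots,z_b$ be the marked points at time $s$, and
let $k$ be the number of unmarked ones. Expansion of determinants along the
first column gives
\[
\eta(s;x_a,\dots,x_b,\y)=(\psi_b\cdots\psi_a\eta)(s;\y),\qquad\y\in\R^k .
\]
The right side is a linear combination of determinants $\det(f_i(s,y_j))$. The
next factor of \eqref{density} is antisymmetric in $\y$, so in the integral
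each $\det(f_i(s,y_j))/k!$ may be replaced by $\prod_if_i(s,y_i)$.

If that factor is the heat determinant leading to time $t$, integration turns
its rows into the values of $g_a,\dots,g_b,f_1,\dots,f_k$ at time $t$. The
result is then $\eta'(t;\cdot)$, where
\[
\eta'=\psi_a^*\cdots\psi_b^*\,\psi_b\cdots\psi_a\,\eta
=\psi_a^*\psi_a\cdots\psi_b^*\psi_b\,\eta .
\]
The second equality holds because $g_i(z_j)=0$ when $r_i=r_j$. If the factor is
$\sigma$, then $s=0$ and the result is $B(\eta')$. Thus $\rho_N^T$ is a constant
times $B(\psi^*_1\psi_1\cdots\psi^*_n\psi_n\omega)$. With no marked points the
integral is $1$, so the constant is $1/B(\omega)$.

\smallskip\noindent
\emph{Step 2: integration by parts.} A \emph{primitive} of $f\in E$ is a
function $h(x)=c+\frac12\int\sgn(x-y)\bar f(dy)$. Call it \emph{admissible} if
$h(-\infty)=(-1)^{N-1}h(+\infty)$. Let $\psi(h)$ be contraction with
$g\mapsto\int h\,d\bar g$. For $y_1<\dots<y_k$, splitting the line at the $y_i$
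gives
\[
\int\prod_{i=1}^k\sgn(y_i-x)\,\bar f(dx)
=2\sum_{i=1}^k(-1)^{i-1}h(y_i)+(-1)^kh(+\infty)-h(-\infty).
\]
Atoms at the $y_i$ are allowed, since $h$ takes the midpoint value at a jump.
If $h$ is admissible and $k\equiv N-1\pmod2$, the last two terms cancel, and so
\[
\int\sigma(x,\y)\,\bar f(dx)
=2\sum_{i=1}^k(-1)^{i-1}h(y_i)\,\sigma(y_1,\dots,y_{i-1},y_{i+1},\dots,y_k).
\]
Both sides are antisymmetric in $\y$, so this holds on all of $\R^k$. Write
$\Psi\sim\Psi'$ if $B(\Psi\eta)=B(\Psi'\eta)$ for every $\eta$ of degree
$\equiv N-1\pmod 2$. Integrating the last identity against terminal measures,
we obtain
\begin{equation}\label{reflect}
\psi^*(f)\sim2\psi(h)\qquad\text{if $h$ is an admissible primitive of $f$.}
\end{equation}

\smallskip\noindent
\emph{Step 3: Wick's formula.} Call the operators $\psi^*(f)+\psi(\ell)$
\emph{linear}. We show that for each linear $\Psi$ there is a linear
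$R\sim\Psi$ with $R\omega=0$. Note that $\psi^*(f)\omega=0$ if $f\in V$, and
$\psi(\ell)\omega=0$ if $\ell$ vanishes on $V$.

Given $\ell$, let $h_\ell=\sum_{k<N}\ell(\phi_k)\chi_k(0,\cdot)$. By
\eqref{dual}, $h_\ell$ is an admissible primitive of $h_\ell'\in V$, and
$\int h_\ell\,d\bar v=\ell(v)$ for $v\in V$. Hence
\begin{equation}\label{R}
\psi(\ell)\sim\psi(\ell)-\psi(h_\ell)+\tfrac12\psi^*(h'_\ell),
\end{equation}
and the right side annihilates $\omega$. Given $f$, choose $\alpha$ so that
$\bar f-\alpha\bar\phi_0$ has total mass zero. Then $f-\alpha\phi_0$ has a
primitive $h$ vanishing at $\pm\infty$, so
$\psi^*(f)\sim\alpha\psi^*(\phi_0)+2\psi(h)$, and \eqref{R} applies to
$\psi(h)$.

Now let $\Psi_1,\dots,\Psi_{2n}$ be linear. Replace $\Psi_1$ by such an $R$ and
move $R$ to the right until it meets $\omega$. The anticommutators are scalars,
so
\[
\langle\Psi_1\cdots\Psi_{2n}\rangle
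=\sum_{j=2}^{2n}(-1)^j\{R,\Psi_j\}
\langle\Psi_2\cdots\Psi_{j-1}\Psi_{j+1}\cdots\Psi_{2n}\rangle .
\]
For two factors this says $\{R,\Psi_j\}=\langle\Psi_1\Psi_j\rangle$. The display
is therefore the expansion of a Pfaffian along its first row, and by induction
\begin{equation}\label{wick}
\langle\Psi_1\cdots\Psi_{2n}\rangle=\Pf_{i<j}\big(\langle\Psi_i\Psi_j\rangle\big).
\end{equation}

\smallskip\noindent
\emph{Step 4: the entries.} Taking anticommutators with \eqref{R} gives
\begin{equation}\label{pair}
\langle\psi(\ell)\psi^*(f)\rangle=\ell(f)-\int h_\ell\,d\bar f,\qquad
\langle\psi(\ell)\psi(\ell_1)\rangle=\tfrac12\,\ell_1(h'_\ell).
\end{equation}
Let $z_i=(s,x)$ and $z_j=(t,y)$. If $\ell$ is evaluation at $z_j$, then
$h_\ell=K(0,\cdot\,;t,y)$. Integration against $\bar g_i$ runs the heat flow for
the time $-s$, so $\int h_\ell\,d\bar g_i=K(-s,x;t,y)$. Hence
\[
\langle\psi_j\psi_i^*\rangle=-\tS(z_i,z_j),\qquad
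\langle\psi_i^*\psi_j\rangle=K(-s,x;t,y),\qquad
\langle\psi_i\psi_j\rangle=-\langle\psi_j\psi_i\rangle=D(z_i,z_j).
\]
The middle quantity is $\tS(z_i,z_j)$ when $i\le j$, because then $s\ge t$.

For the last entry, let $h$ be the primitive of $g_j-g_i$ that vanishes at
$\pm\infty$. By $(\psi_i^*)^2=0$, \eqref{reflect} and \eqref{pair},
\[
\langle\psi_j^*\psi_i^*\rangle=2\langle\psi(h)\psi_i^*\rangle
=2\int h\,d\bar g_i-2\sum_{k<N}\chi_k(-s,x)\int h\,d\bar\phi_k .
\]
The first term is $\iint\sgn(x'-y')\,\bar g_i(dx')\bar g_j(dy')=F_{-s-t}(x-y)$.
Integration by parts gives
$\int h\,d\bar\phi_k=\Phi_k(-s,x)-\Phi_k(-t,y)$. Therefore
$\langle\psi_i^*\psi_j^*\rangle=-\langle\psi_j^*\psi_i^*\rangle=-\tI(z_i,z_j)$.
These formulas hold for any two points, so $D$ and $\tI$ are antisymmetric.
Inserting them in \eqref{vev} and \eqref{wick} proves the theorem.
\end{proof}

\begin{remark}
For even $N$ this recovers the kernel of \cite[Theorem 3]{KNT}, although we do
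not need that fact. The admissible primitives of elements of $V$ then form an
$N$-dimensional space, and by \eqref{dual} $K$ is the sum of products of dual
bases of this space and of $V$. A skew-orthogonal basis of $V$ and its
primitives give another pair of dual bases, and so the same $K$. The functions
$D$ and $\tI$ of \cite{KNT} are the negatives of ours, which is \eqref{gauge}
with $\gamma^2=-1$.
\end{remark}

\section{Asymptotics of the Hermite functions}

We quote three facts from Szeg\H{o}
\cite[Theorems 8.22.6, 8.22.9 and Section 6.31]{Sze75}. Uniformly for bounded
$x$, as $k\to\infty$,
\begin{gather}
\varphi_k(x)=\Big(\frac2{\pi^2k}\Big)^{1/4}
\Big\{\cos\Big(\sqrt{2k+1}\,x-\frac{k\pi}2\Big)+O(k^{-1/2})\Big\},\label{cos}\\
2^{-1/4}k^{1/12}\,\varphi_k\big(\sqrt{2k}+2^{-1/2}k^{-1/6}x\big)
\longrightarrow\Ai(x),\label{airy}
\end{gather}
and the zeros of $H_k$ are real and smaller than $\sqrt{2k+1}$. Comparing
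\eqref{gen} with the generating function
$\sum_k\varphi_k(\xi)w^k/\sqrt{k!}=\pi^{-1/4}e^{-\xi^2/2+\sqrt2\,\xi w-w^2/2}$
gives, for $|s|<T$,
\begin{equation}\label{explicit}
\phi_k(s,x)=\frac{T^{1/4}}{\sqrt{T+s}}\Big(\frac{T-s}{T+s}\Big)^{k/2}
e^{s\xi^2/2T}\varphi_k(\xi),\qquad \xi=x\sqrt{\frac T{T^2-s^2}} .
\end{equation}
The edge limits are expressed by the caloric functions
\[
A(s,x)=e^{s^3/12+sx/2}\Ai(x+s^2/4),\qquad U(s,x)=1-\int_x^\infty A(s,y)\,dy .
\]

\begin{lemma}
Fix $L>0$.

{\rm(i)} Let $T=2N$ and $\lambda_k=\sqrt{k/N}$. For large $N$, uniformly in
$|s|,|x|\le L$ and $1\le k\le N$,
\[
\phi_k(s,x)=(\pi N\lambda_k)^{-1/2}
\big\{e^{-s\lambda_k^2/2}\cos(\lambda_kx-k\pi/2)+O(k^{-1/2})\big\}.
\]

{\rm(ii)} Let $T=2N^{1/3}$, $k\in\{N-1,N\}$ and
$A_k(s,x)=N^{1/6}\phi_k(s,2N^{2/3}+x)$. Then $A_k\to A$ locally uniformly on
$\R^2$. There is a constant $C_L$ such that $|A_k(s,x)|\le C_Le^{-x}$ for
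$|s|\le L$, $x\ge-L$ and all large $N$. Moreover $2N^{-1/6}u_\infty\to1$.
\end{lemma}

\begin{proof}
Part (i) follows on inserting \eqref{cos} in \eqref{explicit}.

In (ii) we have $N=T^3/8$ and $2N^{2/3}=T^2/2$. At the position $T^2/2+x$, the
quantities in \eqref{explicit} satisfy, locally uniformly,
\begin{gather*}
\xi=\sqrt{2N}+\frac{x+s^2/4+o(1)}{\sqrt2\,N^{1/6}},\qquad
\frac{s\xi^2}{2T}=\frac{sT^2}8+\frac{sx}2+\frac{s^3}8+o(1),\\
\frac k2\log\frac{T-s}{T+s}=-\frac{sT^2}8-\frac{s^3}{24}+o(1).
\end{gather*}
Thus $A_k\to A$ by \eqref{airy}.

By \eqref{explicit}, $A_k(s,\cdot)$ is a Gaussian times a polynomial with
positive leading coefficient. Its zeros are real and smaller than
$\sqrt{(2N+1)T}-2N^{2/3}<1$. It is therefore positive and log-concave on
$[1,\infty)$. Since $\Ai(x+1)/\Ai(x)\to0$ as $x\to\infty$, there is $x_0\ge1$
such that $A(s,x_0+1)<A(s,x_0)/3$ for $|s|\le L$. For large $N$ it follows that
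$A_k(s,x_0+1)\le e^{-1}A_k(s,x_0)$. Log-concavity then gives
$A_k(s,x)\le A_k(s,x_0)e^{x_0-x}$ for $x\ge x_0+1$. On $[-L,x_0+1]$ the bound
follows from the convergence.

Finally, \eqref{gen} gives
$\phi_N(T,y)=(4\pi T)^{1/4}(N!)^{-1/2}(y/\sqrt{2T})^Np_{2T}(0,y)$. So $u_\infty$
is a Gamma integral, and by the duplication formula
\[
u_\infty^2=\frac{\kappa_N^2\sqrt T}{2}\,\frac{\Gamma((N+1)/2)}{\Gamma(N/2+1)}
=\frac{\kappa_N}2(1+o(1)).
\]
As $u_\infty>0$ and $\kappa_N=N^{1/3}/2$, this proves the last assertion.
\end{proof}

\section{Proof of Theorems}

We use the interior estimate for the heat equation
\cite[Section 2.3.3]{Eva10}: on a compact set, any derivative of a caloric
function is bounded by a constant times the supremum of the function on a
compact neighbourhood. Put
\begin{align*}
K^{\rm b}(s,x;t,y)&=\frac1\pi\int_0^1e^{-(s+t)\lambda^2/2}\cos\lambda(x-y)\,d\lambda,\\
K^{\rm e}(s,x;t,y)&=\int_0^\infty A(s,x+\lambda)A(t,y+\lambda)\,d\lambda
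+\frac12\,U(s,x)A(t,y).
\end{align*}

\begin{lemma}
The following limits hold locally uniformly on $\R^4$, also after applying
$\partial_x$ or $\partial_y$.

{\rm(i)} If $T=2N$, then $K\to K^{\rm b}$.

{\rm(ii)} If $T=2N^{1/3}$, then
$K(s,2N^{2/3}+x;t,2N^{2/3}+y)\to K^{\rm e}(s,x;t,y)$.
\end{lemma}

\begin{proof}
All these functions are caloric in $(s,x)$ and in $(t,y)$. By the interior
estimate, we need not consider the derivatives.

(i) The term $\phi_0\phi_0$ is $O(N^{-1/2})$. By Lemma 4(i),
\begin{multline*}
\sum_{k<N}\phi_k(s,x)\phi_k(t,y)
=\sum_{k=1}^{N-1}\frac{e^{-(s+t)\lambda_k^2/2}}{2\pi N\lambda_k}
\big\{\cos\lambda_k(x-y)+(-1)^k\cos\lambda_k(x+y)\big\}\\
+O(N^{-1/2}\log N).
\end{multline*}
Since $1/(2N\lambda_k)=(\lambda_k-\lambda_{k-1})(1+O(1/k))$, the first part is a
Riemann sum for $K^{\rm b}$, up to $O(N^{-1/2})$. The alternating part is
$O(N^{-1/2})$ by summation by parts.

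It remains to show that $u(s,x)\phi_{N-1}(t,y)\to0$. Here $\kappa_N=1/2$. On
compact sets $\phi_{N-1}$ and $\phi_N$ are $O(N^{-1/2})$, and so is
$\partial_x\phi_N$ by the interior estimate. From $\partial_xu=\frac12\phi_N$
and $\partial_su=\frac14\partial_x\phi_N$ we get $u(s,x)=u(0,0)+O(N^{-1/2})$.
The Cauchy--Schwarz inequality gives $|u(0,y)-u(0,0)|\le|y|^{1/2}$ for all $y$.
Since $\int u(0,y)p_T(0,y)\,dy=0$, it follows that
$|u(0,0)|\le\int|y|^{1/2}p_T(0,y)\,dy=O(N^{1/4})$. So the product is
$O(N^{-1/4})$.

(ii) By \eqref{der}, the following sum telescopes:
\begin{multline}\label{tele}
(\partial_x+\partial_y)\sum_{k<N}\phi_k(s,x)\phi_k(t,y)\\
=-\kappa_N\{\phi_N(s,x)\phi_{N-1}(t,y)+\phi_{N-1}(s,x)\phi_N(t,y)\}.
\end{multline}
Integrate along $(x+\lambda,y+\lambda)$, $\lambda>0$, and use \eqref{u} and
$\kappa_N=N^{1/3}/2$. The shifted kernel is then exactly
\begin{multline*}
\frac12\int_0^\infty\{A_N(s,x+\lambda)A_{N-1}(t,y+\lambda)
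+A_{N-1}(s,x+\lambda)A_N(t,y+\lambda)\}\,d\lambda\\
+\frac12\Big\{2N^{-1/6}u_\infty-\int_x^\infty A_N(s,x')\,dx'\Big\}A_{N-1}(t,y).
\end{multline*}
Lemma 4(ii) and dominated convergence complete the proof.
\end{proof}

By Lemma 5 and \eqref{G}, the functions \eqref{kernel} converge to those given
by the same formulas with $K^{\rm b}$ or $K^{\rm e}$ in place of $K$. At the
edge the positions are measured from $2N^{2/3}$, a shift which does not affect
the terms $p$ and $F$. By Theorem 3 the correlation functions converge. What is
left is to write the limits in the form of Section 2.

\begin{proof}[Proof of Theorem 1]
The function
\[
G^{\rm b}(s,x;t,y)=-\frac1\pi\int_0^1e^{-(s+t)\lambda^2/2}\,
\frac{\sin\lambda(x-y)}\lambda\,d\lambda
\]
is caloric in $(t,y)$, has $\partial_yG^{\rm b}=K^{\rm b}$, and vanishes at
$(t,y)=(s,x)$. So it is the limit of $G$. We also have
\[
p_r(x,y)=\frac1\pi\int_0^\infty e^{-r\lambda^2/2}\cos\lambda(x-y)\,d\lambda,\qquad
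F_r(x)=\frac2\pi\int_0^\infty e^{-r\lambda^2/2}\,\frac{\sin\lambda x}\lambda\,d\lambda,
\]
the latter also for $r=0$. Hence $(\tS,D,\tI)$ converges to
$(\widetilde{\mathbb S},-\frac12\mathbb D,-2\widetilde{\mathbb I})$. Apply
\eqref{gauge} with $\gamma^2=-2$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For $c>0$ we have the classical integrals \cite[9.10.13]{DLMF},
\cite[Lemma 2.6]{Oko02}
\begin{gather*}
\int_\R e^{c\lambda}\Ai(\lambda)\,d\lambda=e^{c^3/3},\\
\int_\R e^{c\lambda}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda
=\frac1{\sqrt{4\pi c}}
\exp\Big(\frac{c^3}{12}-\frac{c(x+y)}2-\frac{(x-y)^2}{4c}\Big).
\end{gather*}
In terms of $A$ and $U$, they say
\begin{align}
U(a,x)&=\int_{-\infty}^xA(a,x')\,dx' &&(a>0),\label{A1}\\
p_{a+b}(x,y)&=\int_\R A(a,x+\lambda)A(b,y+\lambda)\,d\lambda &&(a+b>0).\label{A2}
\end{align}
Let $W(a,x;b,y)=U(a,x)A(b,y)-A(a,x)U(b,y)$. The function
\[
G^{\rm e}(s,x;t,y)=-\frac12\int_0^\infty W(s,x+\lambda;t,y+\lambda)\,d\lambda
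\]
is caloric in $(t,y)$ and vanishes at $(t,y)=(s,x)$. An integration by parts
gives $\partial_yG^{\rm e}=K^{\rm e}$, so $G^{\rm e}$ is the limit of $G$. For
$a,b>0$, the function $A(a,\cdot)$ is integrable, as is $A(b,\cdot)$, and
\eqref{A1} and \eqref{A2} give
\begin{align*}
\int_\R W(a,x+\lambda;b,y+\lambda)\,d\lambda
&=\iint\sgn(\mu)\,A(a,x+\lambda-\mu)A(b,y+\lambda)\,d\lambda\,d\mu\\
&=\int\sgn(\mu)\,p_{a+b}(x-\mu,y)\,d\mu=F_{a+b}(x-y).
\end{align*}
For $s,t<0$ the limit of $\tI$ is therefore
\begin{equation}\label{Ie}
F_{-s-t}(x-y)+2G^{\rm e}(-s,x;-t,y)
=\int_0^\infty W(-s,x-\lambda;-t,y-\lambda)\,d\lambda .
\end{equation}
Since $(\partial_x+\partial_y)\int_0^\infty A(s,x+\lambda)A(t,y+\lambda)\,d\lambda
=-A(s,x)A(t,y)$, the limit of $D$ is
\begin{equation}\label{De}
-\frac12\,\partial_xK^{\rm e}
=\frac14(\partial_y-\partial_x)\int_0^\infty A(s,x+\lambda)A(t,y+\lambda)\,d\lambda .
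\end{equation}

Theorem 2 requires these limits at the positions $\hx=x-s^2/4$ and
$\hy=y-t^2/4$. With $\gamma(s,x)=e^{sx/2-s^3/24}$, the definition of $A$ reads
\[
A(\pm s,\hx+\lambda)=\gamma(s,x)^{\pm1}e^{\pm s\lambda/2}\Ai(x+\lambda).
\]
Substitute this in $K^{\rm e}$ and in \eqref{A1}--\eqref{De}, and write
$\gamma=\gamma(s,x)$, $\gamma'=\gamma(t,y)$. For $s,t<0$ we obtain
\begin{gather*}
K^{\rm e}(-s,\hx;t,\hy)=\frac{\gamma'}\gamma\,\mathcal S,\qquad
-\frac12(\partial_xK^{\rm e})(s,\hx;t,\hy)=\gamma\gamma'\,\mathcal D,\\
F_{-s-t}(\hx-\hy)+2G^{\rm e}(-s,\hx;-t,\hy)
=\frac{\widetilde{\mathcal I}}{\gamma\gamma'},
\end{gather*}
and $p_{t-s}(\hx,\hy)=(\gamma'/\gamma)\mathcal P$ for all $s<t$. For fixed $x$
and $y$, the three displayed left sides are continuous on $s,t\le0$. For the
term $F$ at $s=t=0$, this follows from $\hx-\hy=x-y+O((s+t)^2)$. Hence
$\mathcal S$, $\mathcal D$ and $\widetilde{\mathcal I}$ have limits at time $0$,
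and the identities hold there too. The theorem now follows from \eqref{gauge}.
\end{proof}

\begin{remark}
One may instead put $s=0$ or $t=0$ directly in the formulas of Section 2 and
read the integrals as improper ones. The values are the same. This is clear for
$\mathcal D$. For $\mathcal S$, and for $\widetilde{\mathcal I}$ when $s+t<0$,
it follows from Abel's theorem and dominated convergence. For $t\le0$,
integration by parts turns the formula for $\widetilde{\mathcal I}(0,x;t,y)$
into
\[
\int_0^\infty e^{t\lambda/2}\Ai(y-\lambda)\{2U(0,x-\lambda)-U(0,x)\}\,d\lambda .
\]
By the asymptotics of $\Ai$ on the negative axis,
$\Ai(y-\lambda)U(0,x-\lambda)$ is, up to $O(\lambda^{-3/2})$, a linear
combination of $\lambda^{-1}\sin((x-y)\sqrt\lambda)$ and
$\lambda^{-1}\cos(\frac43\lambda^{3/2}-(x+y)\sqrt\lambda)$. So the integral
converges at $t=0$, and Abel's theorem applies again.
\end{remark}

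\end{document}
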